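\documentclass[preprint,prd,nofootinbib,tightenlines,amsmath]{revtex4}

\begin{document}
\baselineskip=15pt \parskip=5pt

\title{An Exact Holographic Energy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact, parameter-free form of the holographic energy model of Huang and Huang. Without dark energy, the densities of spatial curvature, matter and radiation are each fixed explicitly by the area radius, the proper radius and the age of the particle horizon. With any dark energy of non-negative density and index $\omega_D\le 1/3$, the law becomes an optimal upper bound. For a cosmological constant or holographic dark energy, adding the event horizon determines all the densities again. Finally, we drop homogeneity and isotropy. In a compact universe with an isotropic big bang the bound holds on average at early times, and it is saturated only by a Friedmann universe without a cosmological constant.
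\end{abstract}

\maketitle

\section{Introduction}

Holographic models tie an energy density to an infrared (IR) cut-off. They go back to Cohen, Kaplan and Nelson \cite{CKN}, who required that a region of size $L$ hold no more energy than a black hole of that size, so that $\rho\lesssim M_p^2L^{-2}$, with $M_p$ the reduced Planck mass. Saturating this bound at the future event horizon gives the holographic dark energy \cite{Li,HL}
\begin{equation}
\label{hde}
\rho_D=3C^2M_p^2L_E^{-2}.
\end{equation}
Here $C$ is a constant, and $L_E$ is the area radius of the event horizon, whose proper radius is $R_E=a\int_t^\infty dt/a$.

Huang and Huang \cite{HH} proposed that the rest of the energy is holographic too. For the sum of the densities of spatial curvature, matter and radiation they wrote
\begin{equation}
\label{old}
\rho_{KMR}=3C'^2M_p^2L_p^{-2},\qquad C'=1,
\end{equation}
where $L_p$ is the area radius of the particle horizon. Their evidence was the early and late limits of the equation of state (EOS), together with an estimate of the order of magnitude. We shall see that Eq.(\ref{old}) is not an identity, for any constant $C'$, once both matter and radiation are present. In a flat matter era it is too small by a factor of four.

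Several related constructions are known. A particle-horizon density has been considered as dark matter \cite{CL}, but with a constant coefficient it has a single EOS when it dominates a flat universe. The coefficient may be allowed to vary \cite{RP}, and a general cut-off can be adapted to a given model \cite{NO}. Local cut-offs made of $H$ and its derivatives produce terms that scale like matter and radiation, with adjustable coefficients \cite{GO,Granda}. Energy conditions bound times and distances in terms of $H_0$ and $\Omega_0$ \cite{CV}. To our knowledge, none of these works gives a universal exact relation, or an optimal inequality, between $\rho_{KMR}$ and the particle horizon.

In this paper we derive both. The coefficient $C'$ is itself determined by the horizon, provided that the age of the horizon is used along with its size. (The age alone is the cut-off of agegraphic dark energy \cite{Cai}.) The resulting law can also be stated without any symmetry, and it then singles out the Friedmann-Robertson-Walker (FRW) universes.

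We proceed as follows. Sec.\ref{s2} gives the exact law. In Sec.\ref{s3} we include dark energy, prove the optimal bound and describe the universe by its two horizons. Sec.\ref{s4} treats inhomogeneous and anisotropic universes, and Sec.\ref{s5} concludes.

\section{Exact holographic energy of spatial curvature, matter and radiation}
\label{s2}

We write the Friedmann equation as $3M_p^2H^2=\rho_{KMR}+\rho_D$, where $\rho_{KMR}$ is the sum of
\begin{equation}
\rho_K=-3M_p^2\frac{k}{a^2},\qquad \rho_M=3M_p^2\frac{m}{a^3},\qquad \rho_R=3M_p^2\frac{r}{a^4}.
\end{equation}
The constant $k$ is any real number, and the constants $m,r\ge0$ are not both zero. Let $\eta=\int_0^t dt/a$ be the conformal time, with a prime on $a$ or $t$ denoting $d/d\eta$, and put
\begin{equation}
y=\sqrt k\,\eta,\qquad S(\eta)=\frac{\sin y}{\sqrt k},\qquad W(\eta)=\frac{1-\cos y}{k}.
\end{equation}
For $k<0$ the angle $y$ is imaginary, and for $k=0$ limits are understood. We assume $y^2<\pi^2$, so that the horizon has not refocused.

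The particle horizon has three standard sizes: the area radius $L_p=aS$, the proper radius $R_p=a\eta$, and the light-travel distance, or age, $t$. The first two fix $y^2$ uniquely through
\begin{equation}
\label{y}
\frac{\sin y}{y}=\frac{L_p}{R_p}.
\end{equation}
From the three sizes we form
\begin{equation}
\label{theta}
t_R=\frac{L_p}{1+\cos y},\qquad t_M=\frac{R_p-L_p}{1-\cos y},\qquad \theta=\frac{t_R-t}{t_R-t_M}.
\end{equation}
In a flat universe $t_R=R_p/2$, $t_M=R_p/3$ and $\theta=3-6t/R_p$.

The exact law is the following. {\it If $\rho_D=0$, then for every curvature, every mixture of matter and radiation and every time, $0\le\theta\le1$ and}
\begin{equation}
\label{law}
\rho_{KMR}=3M_p^2\,\frac{(\cos y+\theta)^2}{L_p^2},\qquad HL_p=\cos y+\theta .
\end{equation}
{\it The three components are separately given by}
\begin{equation}
\label{parts}
\rho_K=-3M_p^2\frac{\sin^2y}{L_p^2},\quad
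\rho_M=3M_p^2\frac{2\theta(1+\cos y)}{L_p^2},\quad
\rho_R=3M_p^2\frac{(1-\theta)^2}{L_p^2}.
\end{equation}
Ref.\cite{HH} counts $\rho_K$ with the opposite sign. To pass to that convention, add $6M_p^2\sin^2y/L_p^2$ to $\rho_{KMR}$ here and in the bounds of Sec.\ref{s3}.

Firstly, we derive these formulas. The Friedmann equation $a'^2=r+ma-ka^2$ has the well-known solution \cite{Chernin}
\begin{equation}
\label{sol}
a=\sqrt r\,S+\tfrac12 mW .
\end{equation}
We have $\int_0^\eta S\,d\eta=W=S^2/(1+\cos y)$ and $\int_0^\eta W\,d\eta=(\eta-S)/k$, so that
\[
t_R=\frac{a}{S}\int_0^\eta S\,d\eta,\qquad t_M=\frac{a}{W}\int_0^\eta W\,d\eta .
\]
The ratio $W/S=\tan(y/2)/\sqrt k$ increases with $\eta$, hence $t_M<t_R$. Put $\vartheta=mW/(2a)$, so that $1-\vartheta=\sqrt r\,S/a$. Integrating Eq.(\ref{sol}) gives $t=(1-\vartheta)t_R+\vartheta t_M$, that is, $\vartheta=\theta$. Substituting $\sqrt r=(1-\theta)a/S$ and $m=2\theta a/W$ in the densities gives Eq.(\ref{parts}), and their sum is the first part of Eq.(\ref{law}). The second part is $a'S/a=(1-\theta)\cos y+\theta(1+\cos y)$.

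Secondly, the law can be imposed as the definition of a model, and it then generates matter and radiation by itself. Since $a=t'$, the equation $HL_p=\cos y+\theta$ reads
\begin{equation}
S\,t''=t'\cos y+\frac{(t_R/a)\,t'-t}{t_R/a-t_M/a},
\end{equation}
where $t_R/a$ and $t_M/a$ are known functions of $\eta$. This linear second-order equation is regular for $\eta>0$, $y^2<\pi^2$. We have just found two independent solutions, $t=W$ and $t=\int_0^\eta W\,d\eta$. Every solution with $a>0$ therefore has the form (\ref{sol}), with $r$ and $m$ as integration constants, and $m$ has the sign of $\theta$.

Thirdly, the variable $\theta$ is needed. At fixed $L_p$ and $R_p$ all values $0\le\theta\le1$ occur, so no function of these two lengths alone gives $\rho_{KMR}$. Nor can a constant $C'$ work in a single universe with $m,r>0$. Allow any $\rho_D=O(a^{-2})$ near the big bang, as in Eq.(\ref{hde}). Then $a=\sqrt r\,\eta+m\eta^2/4+O(\eta^3)$ and, for either sign convention of $\rho_K$,
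\begin{equation}
\frac{\rho_{KMR}L_p^2}{3M_p^2}=1+\frac{m}{2\sqrt r}\,\eta+O(\eta^2).
\end{equation}
Thus $C'=1$ is the initial value of a running coefficient. In a flat universe without dark energy this coefficient is $4-6t/R_p$, and it grows from 1 to 2.

\section{The consistency with dark energy and the description of the universe by its two horizons}
\label{s3}

We now include dark energy, and consider a universe with $H>0$ from the big bang up to the time in question. Put $D(a)=a^4\rho_D/(3M_p^2)$. We assume that $D$ is continuous, non-negative and non-decreasing. For a conserved component, the last condition says that the EOS index obeys $\omega_D\le1/3$, and the index may vary in any way. We also assume $y^2<\pi^2/4$, which is a restriction only in a closed universe, where it keeps the horizon within a hemisphere.

Dark energy can make $\theta$ larger than 1, so we extend the holographic density continuously:
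\begin{equation}
\label{rhoh}
\rho_h=\frac{3M_p^2}{L_p^2}\times
\begin{cases}
(\cos y+\theta)^2, & \theta\le1,\\[2pt]
2(1+\cos y)\,t/t_M-\sin^2y, & \theta\ge1 .
\end{cases}
\end{equation}
{\it Under these assumptions $\theta\ge0$ and}
\begin{equation}
\label{bound}
\rho_{KMR}\le\rho_h ,
\end{equation}
{\it with equality if and only if $\rho_D$ has vanished up to that time. No smaller continuous function of $L_p$, $R_p$ and $t$ is a bound. If $D$ is also convex, as for any constant $\omega_D\le0$, then $\rho_h\le\rho_{KMR}+\rho_D$.}

To prove this, normalize $a=1$ at the time in question and call the earlier scale factor $x$. Then
\begin{equation}
\label{mom}
R_p=\int_0^1\frac{dx}{\sqrt f},\qquad t=\int_0^1\frac{x\,dx}{\sqrt f},\qquad f=r+mx-kx^2+D(x).
\end{equation}
We use the classical one-crossing argument \cite{KS}. Suppose that $\int_0^1u\,dx=0$, with $u\le0$ below some point $x_1$ and $u\ge0$ above it. Then
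\begin{equation}
\label{cross}
\int_0^1xu\,dx=\int_0^1(x-x_1)u\,dx\ge0,
\end{equation}
and the inequality is strict unless $u=0$ almost everywhere.

For comparison we take, for $0\le\vartheta\le1$, the universes of Sec.\ref{s2} with
\begin{equation}
f_\vartheta(x)=\frac{(1-\vartheta)^2+2\vartheta(1+\cos y)x}{L_p^2}-kx^2 .
\end{equation}
Their scale factors are non-negative combinations of $S$ and $W$, and increase from 0 to 1 because $y^2<\pi^2/4$. They have the given $L_p$ and $R_p$, and the age $t_R-\vartheta(t_R-t_M)$. Since $f-f_0$ is non-decreasing, Eq.(\ref{cross}) applies to $u=f_0^{-1/2}-f^{-1/2}$. It gives $t\le t_R$, so $\theta\ge0$.

Firstly, let $\theta\le1$. The function $P=f-D-f_\theta$ is affine, and $3M_p^2P(1)=\rho_{KMR}-\rho_h$. The function $u=f_\theta^{-1/2}-f^{-1/2}$ has the sign of $P+D$, and $\int u\,dx=\int xu\,dx=0$. Suppose that $P(1)\ge0$. If $P(0)<0$, then $P+D$ is strictly increasing, which contradicts the strict form of Eq.(\ref{cross}). If $P(0)\ge0$, then $u\ge0$, so $u=0$ and $P=D=0$. This proves Eq.(\ref{bound}) and its equality case. By Sec.\ref{s2}, equality is attained for every $\theta$ in $[0,1]$.

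Secondly, let $\theta>1$, and put
\[
x_*=t/t_M<1,\qquad m_*=2(1+\cos y)\,x_*/L_p^2,\qquad f_*=m_*x-kx^2 .
\]
Then $\rho_h=3M_p^2(m_*-k)$. The dust universe described by $f_*$ reaches $x_*$ at the conformal time $R_p$ and the age $t$. Hence the function $u$ that equals $f^{-1/2}-f_*^{-1/2}$ below $x_*$ and $f^{-1/2}$ above $x_*$ satisfies $\int u\,dx=\int xu\,dx=0$. If $\rho_{KMR}\ge\rho_h$, then $r+m\ge m_*$, so $f\ge f_*$ below $x_*$. This again contradicts Eq.(\ref{cross}), and so the bound is strict. To see that it is optimal, take $r=0$, $m=m_*$ and $D=j\max(x-x_*,0)$. As $j\to\infty$, the three sizes tend to the given values, while $\rho_{KMR}=3M_p^2(m_*-k)$.

Thirdly, let $D$ be convex and put $\vartheta=\min(\theta,1)$. If the convex function $f-f_\vartheta$ were negative at $x=1$, it would be negative exactly on an interval ending there. Eq.(\ref{cross}), applied to $u=f^{-1/2}-f_\vartheta^{-1/2}$, would then give $\theta<\vartheta$, which is false. Therefore $\rho_{KMR}+\rho_D=3M_p^2f(1)\ge3M_p^2f_\vartheta(1)\ge\rho_h$, and the proof is complete.

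In a flat universe the bound reads
\begin{equation}
\label{flat}
\rho_M+\rho_R\le\frac{3M_p^2}{R_p^2}\times
\begin{cases}
(4-6t/R_p)^2, & R_p/3\le t\le R_p/2,\\[2pt]
12\,t/R_p, & t\le R_p/3 .
\end{cases}
\end{equation}
The flat $\Lambda$CDM model with $\Omega_M=0.3$ has the familiar values $H_0t\approx0.96$ and $H_0R_p\approx3.3$ \cite{DL}. For these values Eq.(\ref{flat}) gives $\Omega_M\lesssim0.32$, whereas Eq.(\ref{old}) gives $\Omega_M\approx0.09$.

The remaining gap is closed by the event horizon. Consider either of the following classes of ever-expanding universes, in which only $y^2<\pi^2$ is required.

(i) The dark energy has a given constant index $\omega_D<-1/3$ and an unknown positive density. This includes the cosmological constant.

(ii) The dark energy is given by Eq.(\ref{hde}) with a given $C$. If $k>0$, we assume $\sqrt k\,(R_p+R_E)/a<\pi$.

{\it Within either class, the four lengths $L_p$, $R_p$, $t$ and $R_E$ at one instant determine $\rho_K$, $\rho_M$, $\rho_R$ and $\rho_D$ uniquely.}

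To see this, take two universes with the same four lengths, and normalize $a=1$ in both. By Eq.(\ref{y}) they have the same $k$. Let $\xi(x)=\eta(x)-\tilde\eta(x)$ be the difference of their conformal times at the scale factor $x$. Then $\xi(0)=\xi(1)=0$. Since $t=R_p-\int_0^1\eta\,dx$, we also have $\int_0^1\xi\,dx=0$, so $\xi$ has a third zero in $(0,1)$. Its derivative is
\begin{equation}
\label{xi}
\frac{d\xi}{dx}=-Q\,(f-\tilde f),\qquad Q^{-1}=\sqrt{f\tilde f}\,\Big(\sqrt f+\sqrt{\tilde f}\Big)>0 .
\end{equation}

In class (i), equality of $R_E$ gives $\xi(\infty)=0$ as well. By Rolle's theorem, $f-\tilde f$ has three positive zeros. But it is a linear combination of $1$, $x$ and $x^{1-3\omega_D}$, so it is affine, strictly convex or strictly concave. It must therefore vanish identically.

In class (ii), $f=r+mx+U(\eta(x))\,x^2$, where $U(\eta)=C^2S(R_p+R_E-\eta)^{-2}-k$ is the same smooth function on $[0,R_p]$ for both universes. Thus $f-\tilde f=P+x^2B\xi$, where $P=r-\tilde r+(m-\tilde m)x$ and $B$ is a bounded difference quotient of $U$. Both $f/x$ and $\tilde f/x$ have positive lower bounds on $(0,1]$, so $x^2QB$ is bounded. With $I(x)=\int_0^xx^2QB\,dx$, Eq.(\ref{xi}) becomes
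\[
\frac{d}{dx}\big(\xi e^{I}\big)=-QPe^{I}.
\]
The three zeros of $\xi$ give two zeros of the affine function $P$, so $P=0$. This proves the statement.

The equations are invariant under a change of the unit of length, so each of the four densities has the form
\begin{equation}
\label{Phi}
\rho_i=\frac{3M_p^2}{L_p^2}\,\Phi_i\Big(\frac{R_p}{L_p},\frac{t}{L_p},\frac{R_E}{L_p}\Big),\qquad i=K,M,R,D .
\end{equation}
The functions $\Phi_i$ depend only on the class and its given constant, $\omega_D$ or $C$. They are defined implicitly by the Friedmann equation. Eq.(\ref{Phi}) is an exact version of the description by two screens proposed in Ref.\cite{HH}.

\section{Holographic energy in a universe without symmetry}
\label{s4}

In this section we set $3M_p^2=1$. Space is a compact, connected, oriented three-manifold $\Sigma$ without boundary. Matter and radiation form one irrotational adiabatic fluid. Its particle density $a^{-3}$ defines a local scale factor $a(\tau,x)$, and
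\[
\rho_R=a^{-4},\qquad \rho_M=ma^{-3},\qquad p=\rho_R/3,\qquad \rho_D=\lambda,
\]
with constants $m,\lambda\ge0$. We use comoving coordinates and take the velocity potential $\tau$ as time. The lapse $N=a\nu$ is then inversely proportional to the enthalpy per particle:
\begin{equation}
ds^2=a^2\big(-\nu^2d\tau^2+h_{ij}\,dx^idx^j\big),\qquad \nu=(1+\tfrac34ma)^{-1}.
\end{equation}
Particle conservation says that the volume element $dv$ of $h$ is independent of $\tau$.

We assume that the big bang is an isotropic singularity \cite{GW}, in the following sense. The function $a$ and the Riemannian metric $h$ are smooth on $[0,\tau_*)\times\Sigma$, with $a>0$ for $\tau>0$, and $a=0$, $\partial_\tau a>0$ at $\tau=0$. The initial metric $h_0$ is arbitrary. For $m=\lambda=0$, every smooth $h_0$ gives such a solution \cite{Newman,AT}. For other $m$ and $\lambda$ our statements apply to any such solution, and we do not prove existence. Let $\mathcal R$, $Z_{ij}$ and $\Delta$ be the scalar curvature, the trace-free Ricci tensor and the Laplacian of $h_0$.

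The quantities in the holographic law still make sense at each event $(\tau,x_0)$. The age $t$ and the radius $R_p=a\int dt/a$ are taken along the flow line $x=x_0$. The particle horizon is the future light cone of the point $(0,x_0)$, and $4\pi L_p^2$ is the area of its intersection with the slice of constant $\tau$. The curvature energy is $\rho_K=-{}^{(3)}\!R/6$, where ${}^{(3)}\!R$ is the scalar curvature of that slice. Eqs.(\ref{y}), (\ref{theta}) and (\ref{rhoh}) then define $\rho_h$.

{\it Uniformly on $\Sigma$, as $\tau\to0$,}
\begin{equation}
\label{main}
\frac{\rho_{KMR}}{\rho_h}=1+\Big(\frac{7}{5400}\Delta\mathcal R-\frac{188}{6075}|Z|^2-\frac35\lambda\Big)\tau^4+O(\tau^5).
\end{equation}
{\it Moreover, either the average of $\rho_{KMR}/\rho_h$ with respect to $dv$ is strictly less than 1 for all small $\tau>0$, or $\lambda=0$ and the whole spacetime is FRW. In particular, the law $\rho_{KMR}=\rho_h$ holds at all early events if and only if the universe is FRW and $\lambda=0$.}

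Firstly, we find the form of the expansion, which is of the quasi-isotropic type \cite{LK}. Let a prime denote $\nu^{-1}\partial_\tau$, and put $\psi=\ln a$ and $K^i{}_j=\frac12h^{il}h'_{lj}$. The tensor $K$ is trace-free. The Hamiltonian constraint and the trace-free (TF) evolution equation are
\begin{align}
a'^2&=1+ma+\lambda a^4-\frac{a^2}{6}\big(\mathcal R_h-4\Delta_h\psi-2|\nabla\psi|^2-|K|^2\big),\label{ham}\\
K'+\frac{2a'}{a}K&=-Z_h+\big[(1+\nu)\nabla\nabla\psi+(2\nu^2-3\nu-1)\nabla\psi\nabla\psi\big]^{\rm TF},\label{ev}
\end{align}
where all spatial operations refer to $h(\tau)$. The constraint also gives
\begin{equation}
\label{kmr}
\rho_{KMR}=\frac{a'^2}{a^4}-\frac{|K|^2}{6a^2}-\lambda .
\end{equation}

Write $a=\tau e^\phi$, with $\phi$ smooth. The equations force $\phi=0$ and $K=0$ at $\tau=0$. The $j$-th Taylor coefficient of $\phi$ enters Eq.(\ref{ham}) at order $\tau^j$ with the factor $2(j+1)$. That of $K$ enters Eq.(\ref{ev}) at order $\tau^{j-1}$ with the factor $j+2$. The other terms contain only earlier coefficients. Hence all Taylor coefficients of $\phi$ and $h$ are universal polynomials in $m$, $\lambda$, the curvature of $h_0$ and its covariant derivatives.

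The light rays are those of the smooth metric $-\nu^2d\tau^2+h$. It follows that $L_p$, $R_p$ and $t$ are $\tau^2$ times smooth positive functions, whose Taylor coefficients are again such polynomials. The same holds for $\rho_{KMR}/\rho_h$, since $\cos y+\theta$ is analytic in $(L_p/R_p,\,t/R_p)$ near the initial value $(1,1/2)$.

By scaling, the coefficient of $\tau^j$ in this ratio has weight $j$, where $m$ and each derivative have weight 1, the curvature has weight 2, and $\lambda$ has weight 4. By Weyl's theorem on orthogonal invariants, the curvature enters through complete contractions. Up to weight 4 in three dimensions these are $\mathcal R$, $\mathcal R^2$, $|Z|^2$ and $\Delta\mathcal R$. By Sec.\ref{s2}, the ratio equals 1 for every FRW universe with $\lambda=0$, whatever $m$ and $\mathcal R$ are. All terms built from $m$ and $\mathcal R$ alone therefore cancel, and only $\Delta\mathcal R$, $|Z|^2$ and $\lambda$ remain. To find their universal coefficients we may set $m=0$ and $\mathcal R(x_0)=0$.

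Secondly, we compute these coefficients. Now $\nu=1$, and the series for $\phi$ and $h$ are even in $\tau$. The lowest orders of Eqs.(\ref{ham}) and (\ref{ev}) give
\begin{equation}
\label{low}
\phi=-\frac{\tau^2}{36}\mathcal R+O(\tau^4),\quad K=-\frac{\tau}{3}Z+O(\tau^3),\quad h=h_0-\frac{\tau^2}{3}Z+O(\tau^4).
\end{equation}
The Bianchi identity $\nabla^jZ_{ij}=\nabla_i\mathcal R/6$ then gives $\mathcal R_h=\mathcal R+\tau^2(|Z|^2/3-\Delta\mathcal R/18)+O(\tau^4)$. Below we omit relative errors $O(\tau^5)$. At $x_0$, the order $\tau^4$ of Eq.(\ref{ham}) yields
\begin{equation}
\label{e}
a=\tau(1+\varepsilon\tau^4),\qquad \varepsilon=\frac{\lambda}{10}-\frac{|Z|^2}{270}-\frac{\Delta\mathcal R}{1080}.
\end{equation}
Since $R_p=a\tau$, we obtain from this and from Eq.(\ref{kmr})
\begin{equation}
\label{tR}
\frac{t}{R_p}=\frac12-\frac{\varepsilon}{3}\tau^4,\qquad
\rho_{KMR}R_p^2=1+\Big(8\varepsilon-\frac{|Z|^2}{54}-\lambda\Big)\tau^4 .
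\end{equation}

To find $L_p$, use geodesic polar coordinates $(\ell,n)$ of $h_0$ about $x_0$. The arrival time $\tau(\ell,n)$ of the horizon obeys $h^{ij}\partial_i\tau\partial_j\tau=1$, where
\[
h^{ij}=h_0^{ij}+\tfrac13\tau^2Z^{ij}+\tau^4Y^{ij}+\cdots .
\]
The constancy of $dv$ gives ${\rm tr}\,Y=|Z|^2/18$. Let $z_j$ be the $j$-th derivative of $Z(\partial_\ell,\partial_\ell)$ along the radial geodesic, evaluated at $x_0$, and let $\hat\nabla$ be the gradient on the unit sphere of directions. Solving order by order, we find
\begin{align*}
\tau&=\ell-\frac{z_0}{18}\ell^3-\frac{z_1}{24}\ell^4+\chi\ell^5+\cdots,\\
10\chi&=\frac{13}{108}z_0^2+\frac{5}{324}|\hat\nabla z_0|^2-\frac{z_2}{6}-Y_{nn}.
\end{align*}
The averages over directions, denoted by a bar, are
\[
\overline{z_0}=\overline{z_1}=0,\quad \overline{z_0^2}=\frac{2}{15}|Z|^2,\quad \overline{|\hat\nabla z_0|^2}=\frac45|Z|^2,\quad \overline{z_2}=\frac{\Delta\mathcal R}{45},\quad \overline{Y_{nn}}=\frac{|Z|^2}{54},
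\]
so that $\overline\chi=2|Z|^2/2025-\Delta\mathcal R/2700$.

The horizon lies at $\ell=\tau+\delta$, with $\delta=z_0\tau^3/18+z_1\tau^4/24+(z_0^2/108-\chi)\tau^5$. The volume element is $\ell^2(1-z_0\ell^2/6+\cdots)\,d\ell\,d\Omega$. Let $\mathcal V$ be the volume inside the horizon and $\mathcal V_0$ that of the geodesic ball of radius $\tau$, both measured with $dv$. Through order $\tau^7$,
\begin{equation}
\frac{\mathcal V-\mathcal V_0}{4\pi}=\overline{\tau^2\delta+\tau\delta^2-\tfrac16\tau^4z_0\delta}
=\Big(\frac{\Delta\mathcal R}{2700}-\frac{7|Z|^2}{12150}\Big)\tau^7 .
\end{equation}
Gray's formula for a small ball \cite{Gray,GV}, in three dimensions and with $\mathcal R(x_0)=0$, is
\begin{equation}
\mathcal V_0=\frac{4\pi}{3}\tau^3\Big(1-\frac{4|Z|^2+18\Delta\mathcal R}{12600}\,\tau^4\Big).
\end{equation}
The horizon advances at unit normal speed in $h(\tau)$, and $dv$ is fixed. Its area in $h(\tau)$ is therefore
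\begin{equation}
\frac{d\mathcal V}{d\tau}=4\pi\tau^2\Big[1-\Big(\frac{29|Z|^2}{6075}+\frac{\Delta\mathcal R}{1350}\Big)\tau^4\Big].
\end{equation}
The physical area carries the weight $a^2$. The mean of $\mathcal R$ over the horizon is $\tau^2\Delta\mathcal R/6$ to leading order, so by Eq.(\ref{low}) the mean of $a^2$ is $a^2(\tau,x_0)(1-\tau^4\Delta\mathcal R/108)$. Thus
\begin{equation}
\label{b}
\frac{L_p}{R_p}=1+b\tau^4,\qquad b=-\frac{29|Z|^2}{12150}-\frac{\Delta\mathcal R}{200}.
\end{equation}
Eqs.(\ref{y}), (\ref{theta}) and (\ref{tR}) now give $y^2=-6b\tau^4$, $t_R/R_p=1/2+y^2/24$ and $\theta=y^2/4+2\varepsilon\tau^4$. Hence $\rho_hR_p^2=1+(b+4\varepsilon)\tau^4$, and
\[
\frac{\rho_{KMR}}{\rho_h}=1+\Big(4\varepsilon-b-\frac{|Z|^2}{54}-\lambda\Big)\tau^4 .
\]
Inserting Eqs.(\ref{e}) and (\ref{b}) proves Eq.(\ref{main}).

Thirdly, we prove the alternative. The term $\Delta\mathcal R$ integrates to zero on $\Sigma$. The average of Eq.(\ref{main}) is therefore below 1 for small $\tau$, unless $\lambda=0$ and $Z=0$ everywhere. In that case $h_0$ has constant curvature, by Schur's lemma. This step parallels the characterization of flat three-manifolds by the volumes of small balls \cite{GV}. For $m=0$ it is known that the spacetime is then FRW \cite{Newman,AT}. The following argument covers all $m\ge0$.

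By the recursion above, $a$ and $h$ have the same Taylor series at $\tau=0$ as the FRW solution with the same $h_0$ and $m$. So the shear $\sigma$, the acceleration $A$, and the electric and magnetic Weyl tensors $E$ and $\mathcal B$ vanish faster than every power of $\tau$. Let $\Theta$ be the expansion, $\mathcal D$ the derivative of the physical spatial metric, and a dot the projected derivative along the flow. The Ricci and Bianchi identities \cite{EvE} give
\begin{equation}
\label{sys}
\begin{aligned}
\dot\sigma_{ij}&\simeq\mathcal D_{\langle i}A_{j\rangle}-E_{ij},&\qquad
\dot A_i&\simeq\tfrac12\nu\,\mathcal D^j\sigma_{ij},\\
\dot E_{ij}&\simeq{\rm curl}\,\mathcal B_{ij}-\tfrac32(\rho+p)\sigma_{ij},&
\dot{\mathcal B}_{ij}&\simeq-{\rm curl}\,E_{ij},
\end{aligned}
\end{equation}
where $\rho=\rho_M+\rho_R$ and angle brackets denote the symmetric trace-free part. The sign $\simeq$ omits undifferentiated products with bounded coefficients. In the first line these are $\sigma$ or $A$ times one of $\Theta,\sigma,A$. In the second line they are $E$ or $\mathcal B$ times one of $\Theta,\sigma,A$. The equation for $A$ follows from $A=\mathcal D\ln N$, $\partial_\tau\ln N=N\nu\Theta/3$, $\mathcal D\nu=(\nu-1)A$ and the momentum constraint $\mathcal D_i\Theta=\frac32\mathcal D^j\sigma_{ij}$.

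With norms taken in the physical metric, define
\[
\mathcal E(\tau)=\int_\Sigma\Big[|\sigma|^2+\frac2\nu|A|^2+a^4\big(|E|^2+|\mathcal B|^2\big)\Big]a^3\,dv .
\]
In $d\mathcal E/d\tau$, the spatial derivatives in Eq.(\ref{sys}) combine into divergences multiplied by $N$ or $Na^4$. Integration by parts turns them into cubic terms containing $A$. On any interval $(0,\tau_1]$ with $\tau_1<\tau_*$, the quantities $N|\sigma|$ and $N|A|$ are bounded, while $N\Theta$, $N/a^2$ and $Na^2(\rho+p)$ are $O(1/\tau)$. Consequently
\begin{equation}
\frac{d\mathcal E}{d\tau}\le\frac{M}{\tau}\,\mathcal E
\end{equation}
for some constant $M$. The function $\tau^{-M}\mathcal E$ is non-increasing and tends to zero as $\tau\to0$, so $\mathcal E=0$. Then $\sigma=0$ gives $h=h_0$, and $A=0$ gives $a=a(\tau)$. The spacetime is FRW. Conversely, an FRW universe with $\lambda=0$ obeys the law by Sec.\ref{s2}, which completes the proof.

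\section{Summary and Conclusion}
\label{s5}

Ref.\cite{HH} associated spatial curvature, matter and radiation with the particle horizon, on the basis of limiting behavior and orders of magnitude. We have made this association exact. The constant $C'$ must be replaced by $\cos y+\theta$, which is read off from the horizon and contains no parameter. Without dark energy, the resulting law gives each component separately, and its solutions with $\theta\ge0$ are exactly the Friedmann universes with matter and radiation.

Dark energy with $\rho_D\ge0$ and $\omega_D\le1/3$ lowers $\rho_{KMR}$ below the holographic value. This gives the inequality (\ref{bound}), which is of the Cohen-Kaplan-Nelson type and is optimal. For dark energy of constant index $\omega_D<-1/3$, and for holographic dark energy, the two horizons together fix all four densities.

Without symmetry, the law survives through third order in $\tau$ near an isotropic big bang. At fourth order, anisotropic curvature and a cosmological constant both lower the average of $\rho_{KMR}/\rho_h$. In this class of spacetimes, exact saturation of the holographic bound thus implies homogeneity and isotropy.

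These results follow from the Einstein equations, and they do not supply a microscopic origin for holographic energy. They assume separately conserved matter and radiation. The inhomogeneous bound is proved only on average and at early times, and the term $\Delta\mathcal R$ in Eq.(\ref{main}) shows that it cannot hold pointwise in general. Whether an averaged bound persists at later times, and how decays between the components change the optimal coefficient, remain open.

\end{document}
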